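\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\parskip\smallskipamount

\begin{document}

\title[Exact condition for stability of Poisson hail]{A necessary and sufficient condition\\ for stability of Poisson hail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Poisson hail model, stones of random radius $R$ and height $\tau$ fall on $\IZ^d$, pile up, and melt from below. We give a necessary and sufficient condition on the law of $(R,\tau)$ for stability at small arrival rates. The heights, and their dependence on the radii, are arbitrary. The radii obey a one-sided regularity hypothesis, which holds if $\IE R^{d+1}<\infty$ or if their tail is regularly varying with index below $-d$. We deduce the optimal form of the power law condition of Foss, Konstantopoulos and Mountford, and the exact set of moment conditions that guarantee stability, including the boundary left open by Mountford and Wang. An example shows that the criterion can fail without the regularity hypothesis.
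\end{abstract}

\maketitle

\section{Introduction}

This article determines when the Poisson hail model of Baccelli and Foss \cite{BF} can be made stable by lowering its arrival rate. Jobs (hailstones) arrive at the sites of $\IZ^d$, $d\ge1$, according to independent Poisson processes of rate $\lambda$. They carry i.i.d.\ marks $(R,\tau)\in\IZ_+\times[0,\infty)$. A job arriving at $x$ has \emph{height} $\tau$ and \emph{base} $B=x+[-R,R]^d$. The workload $W(t,x)$ starts from $0$ and decreases at unit rate while it is positive. When a job arrives, the workload at every site of its base becomes $\tau+\max_{y\in B}W(t-,y)$. We assume $\IP(R\ge1)>0$, since otherwise the sites do not interact. The system is \emph{stable} if $\{W(t,0)\}_{t\ge0}$ is tight, and \emph{stabilizable} if it is stable for all sufficiently small $\lambda>0$.

Stabilizability was proved in \cite{BF} under an exponential moment condition. Foss, Konstantopoulos and Mountford \cite{FKM} proved it when $\tau+\diam B$ has a moment of order $d+1+\epsilon$, and showed that order $d+1-\epsilon$ is not enough. Mountford and Wang \cite{MW} separated the two marks. They showed that $\IE R^\mu+\IE\tau^\nu<\infty$ suffices if $d/\mu+1/\nu<1$ and $\nu>d+1$. They found instability outside the closure of this region, and left its boundary open.

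For greedy lattice animals, the tool used in \cite{FKM}, the exact condition is now known. Put
\[
\cI(X)=\int_1^\infty\big(x^{d+1}\IP(X>x)\big)^{2/(d+2)}\,\frac{dx}{x}.
\]
Following \cite{CGGK,JM,GGN}, Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2} proved that animals and directed paths in $\IZ^{d+1}$ with weights $X$ grow linearly if and only if $\cI(X)<\infty$. In the hail model the marks also decide where a path can go, and the answer takes a different form when $\cI(R)=\infty$.

To state it, let $r_k=3^k$, and say that a job has \emph{class} $k\ge0$ if $r_k\le R<r_{k+1}$. Let $p_k$ be the probability of class $k$. With $\beta=2/(d+1)$, put
\[
b_k=r_k^{d+1}p_k,\qquad v_k=\Big(1+\sum_{j\le k}b_j^{\beta}\Big)^{1/\beta},\qquad t_k=\frac{r_k}{v_k},\qquad e_k=\Big(\frac{b_k}{v_k}\Big)^{2/(d+2)} .
\]
Note that $e_k\le1$. Split the indices $k$ into the \emph{blocks}
\[
I_m=\{k:\ m\le e_0+\dots+e_k<m+1\},\qquad m\ge0 .
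\]
So far only the law of $R$ is involved. The heights enter through the quantiles $Q(n)=\inf\{x\ge0:\IP(\tau>x)\le1/n\}$. Put
\[
n_k=r_k^dt_k,\qquad Q_k=Q(n_k),\qquad a_k=\frac{Q_k}{t_k},
\]
\[
\Sigma=\sum_{m\ge0}\Big(\sum_{k\in I_m}a_k^q\Big)^{1/q},\qquad q=\frac{2(d+1)}{d+2}.
\]
Our hypothesis on the radii is that, for some $\alpha,c>0$,
\begin{equation}\tag{H}
t_l\ge c\,3^{\alpha(l-k)}\,t_k\qquad\text{for all }l\ge k\ge0 .
\end{equation}
It holds if $\IP(R>r)=O(r^{-d-1})$, and so if $\IE R^{d+1}<\infty$. It also holds if $\IP(R>r)$ is regularly varying with index below $-d$ (Lemma \ref{scales}). The main result is

\begin{thm}\label{main}
Assume {\rm(H)}. The system is stabilizable if and only if
\[
\IE[R^d\tau]<\infty\qquad\text{and}\qquad\Sigma<\infty .
\]
If either condition fails, it is unstable for every $\lambda>0$.
\end{thm}

For tails of power type the criterion becomes explicit.

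\begin{thm}\label{power}
The following hold whatever the dependence between $R$ and $\tau$.
\begin{enumerate}
\item[(i)] The condition $\cI(\tau)<\infty$ is always necessary for stabilizability. It is sufficient if $\cI(R)<\infty$. Consequently $\cI(\tau+\diam B)<\infty$ is sufficient for bases $B$ of any shape that contain their site of arrival.
\item[(ii)] If $\IP(R>r)\sim c\,r^{-d-\alpha}$ with $0<\alpha<1$, the system is stabilizable if and only if $\int_0^\infty\IP(\tau>x)^{\alpha/(d+\alpha)}dx<\infty$.
\item[(iii)] If $\IP(R>r)\sim c\,r^{-d-1}(\log r)^{-\rho}$ and $\IP(\tau>x)\sim c'x^{-d-1}(\log x)^{-\sigma}$, the system is stabilizable if and only if
\[
\sigma>\max\Big\{\frac{d+2}2,\ \ d+1-\frac{d\rho}{d+2},\ \ d+1+\frac{d(d+1)^2}{2(d+2)}-d\rho\Big\}.
\]
\end{enumerate}
\end{thm}

The question of moments is settled, with no regularity assumption, by

\begin{thm}\label{moments}
Let $\mu,\nu>0$. Every system with $\IE R^\mu+\IE\tau^\nu<\infty$ is stabilizable if and only if $d/\mu+1/\nu\le1$ and $\nu>d+1$.
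\end{thm}

It is natural to hope that Theorem \ref{main} holds without (H). This is false. In fact (H), which follows from $\IE R^{d+1}<\infty$, cannot be replaced by any lower moment.

\begin{thm}\label{counter}
There is a law with $\IE R^\mu<\infty$ for all $\mu<d+1$, $\IE[R^d\tau]<\infty$ and $\Sigma<\infty$, for which the system is unstable for every $\lambda>0$.
\end{thm}

We do not have an explicit criterion for the laws that violate (H).

\begin{remark}
Informally, a path can cover distance $r_k$ at speed $v_k$, that is, in time $t_k$. About $n_k$ jobs are then within its reach, and the tallest has height about $Q_k$. So scale $k$ alone supplies work at rate $a_k$. Detours on different scales compete for the available speed, and this produces the $\ell^q$ norm. Wide jobs let a path shed the speed it has built up. A block is the range of scales needed to do this once, and so the blocks add.
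\end{remark}

\begin{remark}
Theorem \ref{power}(i) is the counterpart for hail of \cite{BSV1,BSV2}, and the exponent $q$ is theirs. Building a path by inserting points on successively finer scales is the method of \cite{GGN,BSV1}. The passage to a greedy problem in dimension $d$ in Lemma \ref{escape} follows Gou\'er\'e and Marchand \cite{GM}, and an induction over the radii was used in \cite{MW}. The new ingredients are the blocks, the braking move of Section \ref{nec}, and the way in which different speeds are combined. All the estimates we need are proved below.
\end{remark}

We next recall the description of the workload by paths \cite{BF,FKM}.

\begin{definition}
A \emph{path} is a right-continuous function $\gamma:[u,t]\to\IZ^d$ with finitely many jumps, which jumps at time $s$ only if a job whose base contains $\gamma(s-)$ and $\gamma(s)$ arrives at time $s$. It \emph{meets} a job arriving at time $s\in(u,t]$ if $\gamma(s)$ lies in the base. Its \emph{load} is the total height of the jobs it meets.
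\end{definition}

Formally, $W(t,x)$ is the supremum of the load minus $t-u$, over $0\le u\le t$ and paths on $[u,t]$ that end at $x$. It is monotone in the heights and the bases. From now on jobs arrive at rate $1$, and $\Lambda(T)$ is the supremum of the loads of paths on $[0,T]$ that start at $0$. By time reversal and scaling, the workload $W(t,0)$ at rate $\lambda$ has the law of $\sup_{s\le t}(\Lambda(\lambda s)-s)$. Put
\[
g=\sup_{T>0}\IE\Lambda(T)/T\in[0,\infty].
\]

\begin{lemma}\label{growth}
Almost surely $\Lambda(T)/T\to g$. Hence the system is stable if $\lambda g<1$ and unstable if $\lambda g>1$. Moreover, let $g_J$ be the constant obtained by keeping only the jobs with marks in $\mathcal M_J$, where the $\mathcal M_J$ are bounded sets increasing to a set of full probability. Then $g_J\uparrow g$.
\end{lemma}

\begin{proof}
If the marks are bounded, only finitely many jobs can be met by time $T$. By restarting from the end of an optimal path, we see that $\Lambda(nT)$ is at least a sum of $n$ independent copies of $\Lambda(T)$. In general $\Lambda(T)$ is the increasing limit of its truncated versions. Hence $g_J\uparrow g$, $\liminf\Lambda(T)/T\ge g$ a.s., and $\Lambda(2T)$ stochastically dominates the sum of two independent copies of $\Lambda(T)$.

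Suppose $g<\infty$. We use a variant of the Kesten--Hammersley argument \cite{Ham}. Fix $T_0$ and let $X_k=\Lambda(2^kT_0)/(2^kT_0)$. Since $\IE X_k\le g\le\liminf X_k$, we have $X_k\to g$ in $L^1$. Also
\[
\IE e^{-X_{k+1}}\le(\IE e^{-X_k/2})^2=\IE e^{-X_k}-\operatorname{Var}(e^{-X_k/2}).
\]
So the variances are summable, and $X_k\to g$ a.s. Apply this to $T_0=2^{i/n}$, $0\le i<n$, use the monotonicity of $\Lambda$, and let $n\to\infty$.
\end{proof}

Thus the task is to decide whether $g<\infty$. Constants $c,C>0$ may change from line to line. They may depend on $d$ and on the law of the marks, but never on a scale or a truncation. We write $q'=2(d+1)/d$ for the exponent conjugate to $q$.

\begin{lemma}\label{scales}
Hypothesis {\rm(H)} holds in the cases listed after its statement. Under {\rm(H)}:
\begin{enumerate}
\item[(a)] $v_{k+1}\le Cv_k$, \ $\sum_{l\ge k}1/t_l\le C/t_k$ \ and \ $\sum_{l\ge k}1/n_l\le C/n_k$;
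\item[(b)] on each block, $\sum e_k\le2$ and $\sup v_k\le C\min v_k$;
\item[(c)] one can select disjoint families of jobs, called \emph{bands}, such that a job is in band $k$ with probability $c/n_k$ and then has height at least $Q_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hypothesis (H) says that $v_l\le C3^{(1-\alpha)(l-k)}v_k$. If $b_k$ is bounded, then $v_l^\beta\le v_k^\beta(1+C(l-k))$. If the tail is regularly varying with index below $-d$, then $b_{k+1}/b_k$ has a limit less than $3$. Either property gives (H).

Part (a) is immediate. By (a),
\[
\log(v_k/v_{k-1})\le C\big(1-(v_{k-1}/v_k)^\beta\big)=C(b_k/v_k)^\beta\le Ce_k,
\]
and (b) follows. For (c), write $\tau=Q(1/U)$ with $U$ uniform on $(0,1)$. Let band $k$ consist of the jobs with $c\sum_{l>k}1/n_l<U\le c\sum_{l\ge k}1/n_l$. For small $c$ the right side is at most $\min(1,1/n_k)$.
\end{proof}

Hypothesis (H) is in force in Sections \ref{steps}--\ref{nec}.

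\section{Greedy broken curves}\label{curves}

We need a bound of lattice animal type for curves that make occasional long jumps. Fix a dimension $D\ge1$ and an integer $K\ge0$. An \emph{$N$-string} is a sequence of $1$-Lipschitz maps $\pi_1,\dots,\pi_N:[0,r_K]\to\IR^D$ such that
\[
\sum_{i=1}^N\log^+\frac{|\pi_i(0)-\pi_{i-1}(0)|}{r_K}\le N,\qquad\text{where }\pi_0(0)=0 .
\]
We write $L=Nr_K$. A set \emph{meets} the string if it meets the image of some $\pi_i$. The next proof combines the covering method of \cite{CGGK,JM} with the square summability of deviations from chords, familiar from \cite{Jones}. Its constants depend only on $D$.

\begin{prop}\label{tube}
One can assign to every string numbers $u_0,\dots,u_K\ge0$, with $\sum_k u_k^2\le C$, so that the following holds. Let $k\le K$, and let $\Pi$ be a Poisson process of compact sets with weights in $[0,1]$. Suppose that the sets meeting any given ball of radius $r_k$ have mean total weight at most $m$. Then there is a random variable $Z\ge0$, with $\IE Z\le1$, such that for all $N$ and all $N$-strings, the total weight of the sets meeting the string is at most
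\[
C\frac{L}{r_k}(u_k+m)+Z .
\]
\end{prop}

\begin{proof}
Consider one of the maps $\pi_i$, and an interval $J$ obtained from $[0,r_K]$ by repeated bisection. Let $\Delta_J$ be the largest distance on $J$ between $\pi_i$ and its affine interpolation between the ends of $J$. Let $\delta_J$ be that distance at the midpoint. Expanding $\pi_i'$ in the Haar basis gives $4\sum_J\delta_J^2/|J|\le r_K$. Also $\Delta_J\le\sum_{n\ge0}\max\delta_{J'}$, where the maximum is over the descendants $J'$ of $J$ of generation $n$. By the Cauchy--Schwarz inequality,
\[
\frac{\Delta_J^2}{|J|}\le C\sum_{n\ge0}2^{-n/2}\sum_{J'}\frac{\delta_{J'}^2}{|J'|}.
\]
Summing over $J$ and over all $N$ maps, we get $\sum\Delta_J^2/|J|\le CL$.

Let $\chi_l$ be the number of intervals with $r_l<\Delta_J\le r_{l+1}$, and let $E_l$ be their contribution to the last sum. Only $l<K$ occurs. For any $x>0$, at most $2L/x$ of these intervals are longer than $x$, and at most $xE_l/r_l^2$ are not. So $\chi_l\le3\sqrt{LE_l}/r_l$. Define
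\[
M_k=(1+K-k)N+\sum_{l\ge k}(1+l-k)\chi_l,\qquad u_k=\frac{M_kr_k}{L}.
\]
Then
\[
u_k\le(1+K-k)3^{k-K}+3\sum_{l\ge k}(1+l-k)3^{k-l}\sqrt{E_l/L},
\]
and Young's convolution inequality gives $\sum_k u_k^2\le C$.

Now fix $k$. For each $\pi_i$, start from $[0,r_K]$ and bisect an interval whenever $\Delta_J>r_k$. Record the resulting trees, and the values of the maps at all division points and endpoints, rounded to the grid $r_k\IZ^D$. An integer vector $y$ can be written in a prefix-free code with $C\log(2+|y|)$ bits. Specify $\pi_i(0)$ relative to $\pi_{i-1}(0)$, $\pi_i(r_K)$ relative to $\pi_i(0)$, and the value at each midpoint relative to the average of the values at the two ends. The whole record then takes at most $CM_k$ bits. So at most $e^{C_1M}$ records arise from $N$-strings with $M_k=M$, and necessarily $N\le M$.

A record determines a union of at most $M$ segments, of total length at most $L+CMr_k\le CL$. Every string with that record lies within $Cr_k$ of this union. That neighbourhood is covered by $C_2L/r_k$ balls of radius $r_k$. The total weight $S$ of the sets meeting it satisfies $\IE e^S\le e^{2\IE S}\le e^{2C_2mL/r_k}$. Let $Z$ be the supremum of $(S-2C_2mL/r_k-C_3M)^+$ over $N$, $M$ and the records. For large $C_3$,
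\[
\IP(Z>x)\le\sum_{M\ge1}Me^{C_1M}e^{-C_3M-x}\le e^{-x}.
\]
Since $M_k=u_kL/r_k$, the proposition follows.
\end{proof}

\begin{cor}\label{radii}
Let $h\ge0$, and let $f_j\ge0$, $0\le j\le K-h$, have sum $F\le1$. Let $\Pi_j$ be Poisson processes of compact sets. Suppose that, for $j\le k\le K$, the mean number of sets of $\Pi_j$ meeting a ball of radius $r_k$ is at most $C_0f_j^{(D+1)/2}(r_k/r_j)^D$. Then there is $Z\ge0$, with $\IE Z\le2\cdot3^{-h}r_K$, such that for every string
\[
\sum_jr_j\,\#\{\text{sets of $\Pi_j$ meeting the string}\}\le C(\sqrt F+3^{-h})L+Z .
\]
Here $C$ depends only on $D$ and $C_0$.
\end{cor}

\begin{proof}
Let $k(j)$ be the largest $k\in[j,K]$ with $3^{j-k}\ge f_j^{1/2}$. By Proposition \ref{tube} with $k=k(j)$, the $j$th term is at most $CL(3^{j-k}u_k+f_j)+r_jZ_j$, where $\IE Z_j\le1$. The indices with $k(j)=K$ contribute at most $C3^{-h}$ to $\sum_j3^{j-k(j)}u_{k(j)}$. For $k<K$, the sum of $3^{j-k}$ over the indices with $k(j)=k$ is at most $5f_{j^*}^{1/2}$, where $j^*$ is the largest of them. Different $k$ have different $j^*$, so by Cauchy--Schwarz these indices contribute at most $C\sqrt F$. Take $Z=\sum_j r_jZ_j$.
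\end{proof}

\section{Steps of a path and their frequency}\label{steps}

In this section we show that no path can keep up a speed much above $v_k$ on scale $r_k$. We begin with the usual identification of Markovian growth with first-passage percolation.

Suppose that only finitely many classes are used. Call the arrival time of a job its \emph{cost}. A \emph{chain} from a finite set $A$ to a site $y$ is a sequence of jobs, in any order of time, such that the first base meets $A$, consecutive bases intersect, and the last base contains $y$. Its cost is the sum of the costs of its jobs. Sites of $A$ have cost $0$. Then
\begin{equation}\label{cost}
\begin{gathered}
\text{the set reached by paths from $A$ by time $t$ has the same law as}\\
\text{the set reached by chains from $A$ of cost at most $t$.}
\end{gathered}
\end{equation}
Indeed, the first arrival times of the different bases are independent exponential variables. So, as $t$ increases, both sets are Markov processes in which each cube that meets the current set is added to it at that cube's arrival rate.

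A \emph{$k$-escape} from $y\in\IZ^d$ is a path that starts in $y+[-r_k,r_k]^d$ and either leaves $y+[-2r_k,2r_k]^d$ or meets a job of class at least $k$.

\begin{lemma}\label{escape}
For every $\eta>0$ there is $\epsilon>0$ such that, for all $k$, the probability of a $k$-escape from $0$ during $[0,\epsilon t_k]$ is at most $\eta$.
\end{lemma}

\begin{proof}
Fix an integer $h\ge1$. Consider the jobs of class at least $k-h$ that arrive by time $\epsilon t_k$ with a base meeting $[-2r_k,2r_k]^d$. Their mean number is at most
\[
C\epsilon t_k\sum_{j\ge k-h}p_j(r_j+r_k)^d\le C3^{dh}\epsilon t_k\sum_{j\ge k-h}\frac1{t_j}\le C3^{(d+1)h}\epsilon .
\]
If there is no such job, an escape must leave the box using only classes below $k-h$. By \eqref{cost}, we have to bound the probability that some chain of distinct jobs of those classes does this at cost at most $\epsilon t_k$.

The radii in such a chain sum to at least $r_k/2$. Keep the shortest initial part with this property. Its radii sum to at most $3r_k/2$. So its arrival sites lie on an $N$-string in $\IR^d$ with $K=k$ and $N\le C$.

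Put $w=v_k/\sqrt\epsilon$, and call a job of class $j$ \emph{cheap} if its cost is at most $r_j/w$. The jobs of the chain that are not cheap have total radius at most $3w\epsilon t_k=3\sqrt\epsilon\,r_k$. This is at most $r_k/4$ for small $\epsilon$. Hence the sum of $r_j$ over the cheap jobs is at least $r_k/12$.

Cheap jobs of class $j$ have intensity $(b_j/w)r_j^{-d}$ per site. So Corollary \ref{radii} applies to their arrival sites, with $D=d$, $f_j=(b_j/w)^\beta$ and $F\le\epsilon^{\beta/2}$. If $\epsilon^{\beta/4}+3^{-h}$ is small, the existence of the chain forces $Z\ge r_k/24$, which has probability at most $48\cdot3^{-h}$. Choose first $h$ and then $\epsilon$.
\end{proof}

The \emph{$k$-steps} of a path $\gamma$ on $[0,T]$ are the times $\sigma_1<\sigma_2<\cdots$ defined as follows. Put $\sigma_0=0$. Let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $\gamma$ meets a job of class at least $k$ or satisfies $|\gamma(\cdot)-\gamma(\sigma_i)|_\infty>3r_k$. Let $Y_l$ be the number of jobs of class at least $l$ that $\gamma$ meets. It is at most the number of $l$-steps.

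\begin{prop}\label{frequency}
There is a constant $A$ with the following property. For any $J$, delete the jobs of class greater than $J$. Then a.s., for all large integers $T$ and all $k\le J$, every path on $[0,T]$ from $0$ has at most $AT/t_k$ $k$-steps.
\end{prop}

\begin{proof}
We use downward induction on $k$, and choose $A$ below. Put $N=\lceil AT/t_k\rceil$. By the induction hypothesis and Lemma \ref{scales}(a), for large $T$ all paths satisfy $\sum_{l>k}Y_l\le CN$. This $C$ does not depend on $A$.

Suppose a path has at least $N$ $k$-steps. Let $y_i$ be a point of $r_k\IZ^d$ nearest to $\gamma(\sigma_i)$. If the job met at time $\sigma_{i+1}$ has class $l$, then $|y_{i+1}-y_i|\le Cr_k3^{(l-k)^+}$. The sum of these exponents $(l-k)^+$ is at most $\sum_{l>k}Y_l$. Coding the increments as in Proposition \ref{tube}, we see that $(y_i)_{i<N}$ belongs to a deterministic list of at most $e^{C_1N}$ sequences. Again $C_1$ does not depend on $A$.

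Fix a sequence in the list. Put $\zeta_0=0$, and let $\zeta_{i+1}$ be the first time by which a $k$-escape from $y_i$, started at time $\zeta_i$, can be completed. The increments $\zeta_{i+1}-\zeta_i$ are i.i.d. A path may always wait, so a path that produces this sequence satisfies $\zeta_i\le\sigma_i$ for all $i\le N$. In particular $\zeta_N\le T$.

Take $\eta=\frac12e^{-C_1-2}$, take $\epsilon$ from Lemma \ref{escape}, and put $A=\epsilon^{-1}\log(1/\eta)$. Then $\IE e^{-A\zeta_1/t_k}\le2\eta$, so
\[
\IP(\zeta_N\le T)\le e^{AT/t_k}(2\eta)^N\le e^{-(C_1+1)N}.
\]
A union bound and the Borel--Cantelli lemma complete the induction.
\end{proof}

Applying Lemma \ref{growth} to the heights $\mathbf 1_{R\ge r_k}$, we obtain

\begin{cor}\label{count}
For all $k$ and $T$, the supremum of $Y_k$ over paths on $[0,T]$ from $0$ has mean at most $AT/t_k$.
\end{cor}

\section{Load bounds and stability}

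The sufficiency half of Theorem \ref{main} follows from Lemma \ref{growth} and

\begin{prop}\label{upper}
$g\le C(\Sigma+\IE[R^d\tau])$.
\end{prop}

\begin{proof}
The \emph{grade} of a job is the least $j$ with $\tau\le Q_j$. It is a.s.\ finite, because $n_j\to\infty$. Since $n_j\le3^{d+1}n_{j-1}$ and $n_0\le1$, grade $j$ has probability at most $C/n_j$. By Lemma \ref{growth}, we may keep only the jobs with $R<r_{J+1}$ and grade at most $J$, provided our bound does not depend on $J$.

Let $I=[k_0,k_1]$ be the intersection of a block with $[0,J]$. There are finitely many such nonempty $I$. So it suffices to show that a.s., for all large integers $T$ and all paths $\gamma$ on $[0,T]$ from $0$, the jobs with grade in $I$ contribute to the load at most
\begin{equation}\label{goal}
CT\big(\|a\|_{\ell^q(I)}+\IE[R^d\tau;\ \text{grade}\in I]\big)+O(1).
\end{equation}
Here $O(1)$ denotes a finite random variable independent of $T$ and $\gamma$.

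\noindent{\bf Replacing the path by a string.}
Let $G\ge1$ and the integer $h$ be large constants. Put $V=Gv_{k_1}$ and $K=k_1+h$. Let $\sigma_i$ be the $k_0$-steps of $\gamma$, and put $\bar\gamma=\gamma(\sigma_i)$ on $[\sigma_i,\sigma_{i+1})$. Then $|\gamma-\bar\gamma|_\infty\le3r_{k_0}$.

Draw the graph $\{(\bar\gamma(s),Vs)\}$ in $\IR^{d+1}$. Bridge each jump by a segment, unless the job met at that time has class greater than $k_1$. Let $X_j$ be the number of jobs of class $j$ met by $\gamma$. By Proposition \ref{frequency}, the length drawn is at most
\[
L_0=VT+Cv_{k_1}T+C\sum_{j\in I}r_jX_j .
\]
Cut the components into arcs of length $r_K$, allowing one shorter arc in each. A jump of class $l>k_1$ adds one component, and it adds at most $C(l-k_1)$ to the sum of logarithms in the definition of a string. Both totals are at most $C\sum_{l>k_1}Y_l\le CT/t_{k_1}$. After appending constant maps, we have an $N$-string with
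\[
L=Nr_K\le L_0+C3^hv_{k_1}T+2r_K .
\]
Represent a job arriving at site $x$ and time $s$ by the compact set
\[
\big(x+[-R-3r_{k_0},R+3r_{k_0}]^d\big)\times\{Vs\}.
\]
If $\gamma$ meets the job, this set meets the string.

\noindent{\bf Bound for the length.}
For $j\in I$ and $k\ge j$, the mean number of sets of class $j$ meeting a ball of radius $r_k$ is at most $C(b_j/V)(r_k/r_j)^{d+1}$. So Corollary \ref{radii} applies with $D=d+1$ and $f_j=(b_j/V)^{2/(d+2)}$, $j\in I$. By Lemma \ref{scales}(b), $F\le2G^{-2/(d+2)}$. We obtain
\[
L\le(G+C3^h)v_{k_1}T+C(\sqrt F+3^{-h})L+O(1),
\]
where $C$ does not depend on $G$ or $h$. Fix $G$ and $h$ so that the coefficient of $L$ on the right is at most $1/2$. Then $L\le CVT$ for large $T$.

\noindent{\bf Bound for the heights.}
Let $j\in I$ with $Q_j>0$, and let $k_0\le k\le j$. Give each job of grade $j$ the weight $\tau/Q_j$. Proposition \ref{tube} applies with
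\[
m=C\frac{r_k}V\Big(\frac{\IE[R^d\tau;\ \text{grade }j]}{Q_j}+\frac{r_k^d}{n_j}\Big).
\]
We have $V\le Cv_j$ by Lemma \ref{scales}(b). Hence grade $j$ contributes at most $CT(a_jx_j+\IE[R^d\tau;\ \text{grade }j])+O(1)$, where
\[
x_j=\min_{k_0\le k\le j}\big(3^{j-k}u_k+3^{-d(j-k)}\big).
\]
By H\"older's inequality, \eqref{goal} will follow once we show $\sum_jx_j^{q'}\le C$.

Let $k(j)$ be the largest $k\in[k_0,j]$ with $u_k\ge3^{-(d+1)(j-k)}$, or $k_0$ if there is none. Then $x_j\le C3^{-d(j-k(j))}$. To see this, take $k=j$ in the minimum if $k(j)=j$, and $k=k(j)+1$ otherwise. Thus $x_j^{q'}\le C3^{-2(d+1)(j-k(j))}$. The sum of these bounds over the $j$ with $k(j)=k$ is at most a constant times its largest term. It is therefore at most $Cu_k^2$ if $k>k_0$, and at most $C$ if $k=k_0$. Since $\sum_k u_k^2\le C$, the proof is complete.
\end{proof}

\section{Necessity and proof of Theorem \ref{main}}\label{nec}

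The constant path gives $g\ge\IE[R^d\tau]$. It remains to show that $\Sigma=\infty$ implies $g=\infty$.

We work in continuous space. Add an independent uniform vector in $[0,1)^d$ to the arrival site of each job, and call the result its \emph{centre}. Centres and times form a homogeneous Poisson process. A point $y\in\IR^d$ stands for the site $\lfloor y\rfloor$. This site lies in the base of a job whenever $y$ is within distance $R$ of the centre. When a search finds several jobs, we use the earliest.

The first lemma assigns classes to the scales on which they will be used.

\begin{lemma}\label{round}
Let $\cK$ be a finite interval of integers, and let $f_j\in[0,1]$ for $j\in\cK$. There are $\delta_i\in[0,1]$, $i\in\cK$, with the following properties. Each nonzero $\delta_i$ satisfies $\delta_i=r_{j(i)}/r_i\le f_{j(i)}$, where the indices $j(i)\in\cK$ are distinct. For every subinterval $\cK'$ of $\cK$,
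\[
\sum_{j\in\cK'}f_j\le2+5\sum_{i\in\cK'}\delta_i .
\]
\end{lemma}

\begin{proof}
Send each $j$ with $f_j>0$ to the least $i$ such that $3^{j-i}\le f_j$. Then $i\ge j$ and $f_j<3^{j-i+1}$. Let $j(i)$ be the largest index sent to $i$, and put $\delta_i=0$ if there is none. The $f_j$ sent to $i$ sum to at most $5\delta_i$. The $f_j$ with $j\in\cK'$ that are sent beyond $\max\cK'$ sum to at most $3/2$.
\end{proof}

Next we show that the speed $v_k$ is attained.

\begin{lemma}\label{transport}
Let $\mathcal J\subset[0,k]$ and $w=(\sum_{j\in\mathcal J}b_j^\beta)^{1/\beta}>0$. Use only the classes in $\mathcal J$. If $|x-y|\ge r_k$, the mean time needed to reach $y$ from $x$ is at most $A_1|x-y|/w$, where $A_1$ depends only on $d$. If $|x-y|\le r_k$, it is at most $3A_1r_k/w$.
\end{lemma}

\begin{proof}
The second claim follows from the first by going through a third point. By \eqref{cost}, we may bound the mean least cost of a chain instead of the mean time. We use induction on $k$. Let $A_0\ge1$ be a large constant. Put $A_1=12A_0$ and $w'=w/A_0$. Put $f_j=(b_j/w')^\beta$ for $j\in\mathcal J$, and $f_j=0$ otherwise. Then $\sum_j f_j=A_0^\beta$.

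Suppose that some $f_j\ge1$, as is the case when $k=0$. Cut the segment $[x,y]$ into at most $2|x-y|/r_j$ pieces of length at most $r_j$. Jobs of class $j$ that cover both ends of a given piece arrive at rate at least $p_jr_j^d=b_j/r_j$. So the mean cost is at most $2|x-y|/w'$.

Now suppose that all $f_j<1$. Let $k'$ be least with $\sum_{j\le k'}f_j\ge A_0^\beta/2$. Then $k'<k$ for large $A_0$. Lemma \ref{round}, applied on $(k',k]$, gives $\sum_i\delta_i\ge(A_0^\beta/2-3)/5$. We shorten $[x,y]$ in stages $i=k,\dots,k'+1$. Before stage $i$ we have a collection of segments, each of length at least $r_i$. Cut each of them into equal pieces of length $\ell\in[r_i,2r_i)$.

Suppose $\delta_i>0$, and put $j=j(i)$. For each piece, look for a job of class $j$ and cost at most $r_j/w'$ whose centre $x^*$ projects into the middle tenth of the piece and lies within $\sqrt{r_jr_i}/10$ of it. The mean number of such jobs is at least
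\[
c\,p_j\frac{r_j}{w'}\,r_i(r_jr_i)^{(d-1)/2}=c(f_j/\delta_i)^{(d+1)/2}\ge c .
\]
If one is found, replace the piece $[P,P']$, of unit direction $\mathbf e$, by $[P,x^*-r_j\mathbf e/10]$ and $[x^*+r_j\mathbf e/10,P']$. The job bridges the gap between them. Each new segment has a projection of length at least $0.35r_i\ge r_{i-1}$, and is longer than its projection by at most $r_j/70$. So the total length drops by at least $r_j/6$.

The stages use different classes. Hence stage $i$ multiplies the mean total length by at most $1-c\delta_i$. Each job used costs at most $6/w'$ times the length it saves, so together they cost at most $6A_0|x-y|/w$. The remaining segments have length at least $r_{k'}$ and are independent of the classes up to $k'$. By induction, crossing them has mean cost at most
\[
2^{1/\beta}A_1e^{-c\sum_i\delta_i}|x-y|/w .
\]
For large $A_0$ this is at most $A_1|x-y|/(2w)$, which closes the induction.
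\end{proof}

Take three independent copies $\Phi^1,\Phi^2,\Phi^3$ of the job process. Their union has growth constant $3g$. We use $\Phi^1$ for travelling, $\Phi^2$ for braking, and the bands of $\Phi^3$ for collecting height. A \emph{loop} is a path that ends at its starting site. For a set $\cK$ of indices, put $\Sigma(\cK)=\sum_m\|a\|_{\ell^q(I_m\cap\cK)}$.

\begin{prop}\label{loop}
Fix $c_0>0$. Let $k_*\le k_0\le k_1$ satisfy
\[
v_{k_1}\le3v_{k_0},\qquad\Big(\sum_{k_*\le j\le k_0}b_j^\beta\Big)^{1/\beta}\ge c_0v_{k_0}.
\]
There are $T_*\le Ct_{k_1}$, a random loop on $[0,T_*]$ at the origin, and a set of jobs met by it, called its \emph{catch}, such that:
\begin{enumerate}
\item[(a)] the construction uses only the classes $k_*,\dots,k_1$ of $\Phi^1$ and $\Phi^2$, the bands $k_0,\dots,k_1$ of $\Phi^3$, and independent coins, and the catch lies in those bands;
\item[(b)] the catch has mean total height at least $cT_*\Sigma([k_0,k_1])$;
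\item[(c)] the number of jumps plus the size of the catch has mean at most $CT_*/t_{k_*}$.
\end{enumerate}
The constants may depend on $c_0$.
\end{prop}

\begin{proof}
Put $v=v_{k_0}$ and $\cK=[k_0,k_1]$. Let $G\ge1$ be a large constant, fixed in the last step, and put $T_*=Gr_{k_1}/v$. Multiply all times by $v/G$. The loop must then last $r_{k_1}$, and each $\Phi^i$ has intensity at least $1/v$. We first draw a piecewise linear \emph{plan} with velocities in the open unit ball. We then follow it using $\Phi^1$.

\noindent{\bf Choice of scales.}
Apply Lemma \ref{round} on $\cK$ with $f_j=e_j$, to get $\delta_i$ and $j(i)$. Next let $I$ be the intersection of a block with $\cK$. Choose $y_k\ge0$ with $\sum_Iy_k^{q'}=1$ and $\sum_Ia_ky_k=\|a\|_{\ell^q(I)}$. For $k\in I$ put
\[
h_k=\min\Big\{\frac{\max I-k}2,\ \min_{l\in I}\Big(\log_3\frac1{y_l}+\frac{|k-l|}2\Big)\Big\}.
\]
Then $h_k\ge0$, $3^{-h_k}\ge y_k$, $\sum_I3^{-q'h_k}\le C$ and $|h_{k+1}-h_k|\le1/2$. So $k\mapsto k+\lfloor h_k\rfloor$ maps $I$ into itself and is at most two-to-one. For $i$ in its image, let $k(i)$ be a preimage that maximizes $3^{k-i}a_k$, and put
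\[
\theta_i=\eta\,3^{-(i-k(i))(d+1)/d}.
\]
Here $\eta\le1/20$ is a small constant. For the other $i$ put $\theta_i=0$. Summing over all the sets $I$,
\begin{equation}\label{gain}
\sum_{i:\,\theta_i>0}3^{k(i)-i}a_{k(i)}\ge\tfrac12\Sigma(\cK).
\end{equation}
Each block contributes at most $C\eta^2$ to $\sum\theta_i^2$, and an interval $\cK'\subset\cK$ meets at most $2+\sum_{\cK'}e_j$ blocks. So Lemma \ref{round} gives
\begin{equation}\label{budget}
\sum_{i\in\cK'}\theta_i^2\le C\eta^2\Big(1+\sum_{i\in\cK'}\delta_i\Big).
\end{equation}

\noindent{\bf The plan.}
Start with the segment that rests at the origin for time $r_{k_1}$. We refine it in stages $i=k_1,\dots,k_0$. Before stage $i$, every segment lasts at least $r_i$. Cut each segment into equal \emph{$i$-pieces} of duration $\ell\in[r_i,2r_i)$. On each piece, toss a fair coin to decide which of the two moves below to attempt.

Both moves have the following form. Let the piece run from $(P,0)$ to $(P+\ell z,\ell)$. Choose a velocity $y$ and a symmetric convex set $E\subset\IR^d$. Look for a job of a prescribed family with time $s\in[\ell/3,2\ell/3]$ and centre $x^*=P+sy+\omega$, where $\omega\in(\ell/3)E$. The region searched has volume $(\ell/3)^{d+1}|E|$. If no job is found, leave the piece as it is. Otherwise replace it by two segments. The first runs from $(P,0)$ to $(x^*,s)$. The second runs from $(x^*+\ell(z-y),s)$ to $(P+\ell z,\ell)$. Each lasts at least $r_{i-1}$. Their velocities are $y+\omega/s$ and $y-\omega/(\ell-s)$. These lie in $y+E$, and their time average is $y$.

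We follow the effect of the moves on $\psi(z)=\sqrt{1-|z|^2}$.

\emph{Fetching} is attempted only if $\theta_i>0$ and $\psi(z)\ge1/2$. Take $y=z$, let $E$ be the ball of radius $\theta_i$, and search band $k(i)$ of $\Phi^3$. The mean number of jobs in the region is at least $cr_i^{d+1}\theta_i^d/(vn_{k(i)})\ge c\eta^d$. The new speeds are at most $0.92$. By Taylor's formula, the time average of $\psi$ on the piece falls by at most $C\theta_i^2$.

\emph{Braking} is attempted only if $\delta_i>0$ and $|z|\ge1/2$. Put $\delta=\delta_i/2$, $y=(1-\delta)z$ and $j=j(i)$. Search class $j$ of $\Phi^2$, with
\[
E=\big\{\xi:\ |\xi|\le\sqrt\delta/16,\ \ |\xi\cdot y|\le\sqrt\delta\,\psi(y)/16\big\}.
\]
The gap has size $\ell\delta|z|\le r_j$, so the job bridges it. We have $|E|\ge c\delta_i^{d/2}\psi(y)$ and $b_j/v\ge e_j^{(d+2)/2}\ge\delta_i^{(d+2)/2}$. So the mean number of jobs in the region is at least
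\[
c\,r_i^{d+1}\delta_i^{d/2}\psi(y)\frac{p_j}v=c\,\delta_i^{-(d+2)/2}\frac{b_j}v\psi(y)\ge c\,\psi(y).
\]
Next, $\psi(y)^2\ge\psi(z)^2+\delta/4$. Hence $\psi(y)\ge\psi(z)+\delta/(8\psi(y))$ and $\sqrt\delta\le2\psi(y)$. For $\xi\in E$ write $\psi(y+\xi)^2=\psi(y)^2(1-X)$, where
\[
X=\frac{2y\cdot\xi+|\xi|^2}{\psi(y)^2},\qquad|X|\le\frac{\sqrt\delta}{4\psi(y)}\le\frac12 .
\]
In particular the new velocities lie in the open unit ball. Use $\sqrt{1-X}\ge1-X/2-X^2/2$, and recall that $\xi$ has time average zero. The new time average of $\psi$ is then at least
\[
\psi(y)-\frac{9\delta}{256\,\psi(y)}\ge\psi(z)+\frac{\delta}{16\,\psi(y)} .
\]
The probability of success is at least $c\psi(y)$. So braking raises the time average of $\psi$ by at least $c\delta_i$ in expectation, however close $|z|$ is to $1$.

Different stages search disjoint families, so these estimates hold conditionally on the earlier stages.

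\noindent{\bf The plan stays slow.}
Let $m_i$ be the expected time average of $\psi$ over the whole plan just before stage $i$. Then $m_{k_1}=1$. Since $\psi>0.86$ where $|z|<1/2$, the inequality $m_i\le0.8$ implies that the expected fraction of time with $|z|\ge1/2$ is at least $0.06$. Therefore
\[
m_{i-1}\ge m_i-C\theta_i^2+c\,\delta_i\mathbf 1_{m_i\le0.8},
\]
with constants independent of $\eta$ and $G$. If $m_i\le0.8$, let $i'>i$ be least with $m_{i'}>0.8$, and put $S=\sum_{i<l<i'}\delta_l$. By \eqref{budget},
\[
m_i\ge0.8-C\eta^2(2+S)+cS .
\]
Fix $\eta$ so small that this is at least $0.7$ for all $S\ge0$. Then $m_i\ge0.7$ for all $i$.

It follows that before each stage the expected fraction of time with $\psi\ge1/2$ is at least $0.4$. So if $\theta_i>0$, the mean number of jobs fetched at stage $i$ is at least $cr_{k_1}/r_i$. Each has height at least $Q_{k(i)}$. By \eqref{gain} and $v\ge v_{k_1}/3$, the mean total height fetched is at least
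\[
c\,r_{k_1}\sum_{i:\,\theta_i>0}\frac{Q_{k(i)}}{r_i}\ge\frac cG\,T_*\Sigma(\cK).
\]

\noindent{\bf Following the plan.}
Cut the final segments into $(k_0-1)$-pieces in the same way. The pieces form a tree, in which the children of an $i$-piece are the $(i-1)$-pieces that replace it. There are at most six children. Call a piece \emph{passable} if some path that uses only the classes $k_*,\dots,k_0$ of $\Phi^1$ joins its start to its end during its time interval.

The ends of an $i$-piece are at most $2r_i$ apart, so they can be joined by at most $5\cdot3^{i-k_0}$ hops of length at most $r_{k_0}$. In the original time, the piece lasts at least $Gr_i/v$. Divide this time into slots of length $Cr_{k_0}/v$. By Lemma \ref{transport} and Markov's inequality, a given hop can be made in a given slot with probability at least $1/2$. Try the hops in order, waiting for the next slot after each failure. The plan is independent of $\Phi^1$. So by Hoeffding's inequality, for large $G$, an $i$-piece fails to be passable with conditional probability at most $\exp(-cG3^{i-k_0})$. Fix $G$ so that
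\[
6\sum_{i\ge k_0-1}\exp(-cG3^{i-k_0})\le\tfrac12 .
\]

The root is passable, by resting. Traverse a passable piece recursively as follows. If it has children and all of them are passable, traverse them in order, passing through the job found on the piece, if there is one. Otherwise traverse it directly. This defines the loop. The catch consists of the fetched jobs through which it passes. A job fetched on a piece is caught if all the children of that piece and of its ancestors are passable. Given the plan, this has probability at least $1/2$. This proves (b), and (a) is clear.

All jumps use jobs of class at least $k_*$. By Corollary \ref{count}, their mean number is at most $CT_*/t_{k_*}$. The size of the catch is at most $\sum_{i\in\cK}r_{k_1}/r_i\le2T_*/t_{k_0}\le CT_*/t_{k_*}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{growth} and Proposition \ref{upper}, it remains to show that $g=\infty$ when $\Sigma=\infty$.

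Suppose first that $v_k$ is bounded. Fix $k_0$ with $v_{k_0}>1$ and $\sup v_k\le3v_{k_0}$, and take $k_*=0$. Proposition \ref{loop} gives $3g\ge c\Sigma([k_0,k_1])$ for every $k_1$. Let $k_1\to\infty$.

Suppose now that $v_k$ is unbounded. The intervals $S_n=\{k:3^n\le v_k<3^{n+1}\}$ are finite, and $\sum_n\Sigma(S_n)\ge\Sigma=\infty$. For each nonempty $S_n=[k_0,k_1]$ with $n\ge2$, let $k_*$ be least with $v_{k_*}\ge3^{n-1}$. Then
\[
\sum_{k_*\le j\le k_0}b_j^\beta\ge(1-3^{-\beta})v_{k_0}^\beta .
\]
So Proposition \ref{loop} applies, with constants that do not depend on $n$. It gives a loop of duration $T_n$ that involves only indices in $S_{n-1}\cup S_n$. Its catch has mean height at least $\Gamma_nT_n$, where $\Gamma_n=c\Sigma(S_n)$. Call its jump times and the times of its catch \emph{marked}. Their mean number is at most $\kappa_nT_n$, where $\kappa_n=C/t_{k_*}$.

Since $v_{k+1}\le Cv_k$ and, more precisely, $v_l\le C3^{l-k}v_k$ for $l\ge k$, the gap between $S_{n'}$ and $S_{n-1}\cup S_n$ is at least $n-n'-C$. By (H), $T_{n'}\kappa_n\le C3^{-\alpha(n-n')}$ for $n\ge n'+2$. Choose a large $M$, and keep only the $n$ in one residue class modulo $M$ along which $\sum\Gamma_n=\infty$. Renumber these as $1,2,\dots$. The corresponding loops use disjoint families of jobs, and
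\[
T_i\sum_{p>i}\kappa_p\le\tfrac12\qquad\text{for every }i .
\]

Define $A_p$ and $B_p$ by $A_0=B_0=0$ and
\[
A_p=A_{p-1}+\Gamma_p-\kappa_pB_{p-1},\qquad B_p=B_{p-1}+\Gamma_pT_p .
\]
We claim that, for every $t$, the first $p$ families yield a loop of duration $t$ whose catch has mean height at least $A_pt-B_p$. To see this, run $\lfloor t/T_p\rfloor$ successive copies of loop $p$ and then rest. This catches mean height at least $\Gamma_p(t-T_p)$. The marked times cut $[0,t]$ into intervals on which the path rests, and there are on average at most $1+\kappa_pt$ of them. These intervals and the resting sites are independent of the first $p-1$ families. Insert into each interval the loop given by the induction hypothesis. This adds mean height at least $A_{p-1}t-B_{p-1}(1+\kappa_pt)$, and proves the claim.

Consequently
\[
3g\ge A_p\ge\sum_{i\le p}\Gamma_i\Big(1-T_i\sum_{l>i}\kappa_l\Big)\ge\frac12\sum_{i\le p}\Gamma_i\longrightarrow\infty.\qedhere
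\]
\end{proof}

\section{Power laws and moments}

We use two elementary facts. First, $Q_k>x$ if and only if $n_k\IP(\tau>x)>1$. Hence, if $n_k\asymp r_k^\kappa$ and $s,\omega>0$,
\begin{equation}\label{quant}
\sum_kr_k^{-\omega}Q_k^s\asymp\int_0^\infty x^{s-1}\IP(\tau>x)^{\omega/\kappa}dx .
\end{equation}
Second,
\begin{equation}\label{mixed}
\IE[R^d\tau]\le\int_0^\infty\!\!\int_0^\infty\min\{\IP(\tau>x),\IP(R^d>y)\}\,dy\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{power}]
(i) If $\cI(R)<\infty$, then $\sum_k b_k^{2/(d+2)}<\infty$. So (H) holds, $v_k$ is bounded, and there are finitely many blocks. Thus $\Sigma<\infty$ if and only if $\sum_k r_k^{-q}Q_k^q<\infty$. By \eqref{quant}, this is equivalent to $\cI(\tau)<\infty$. In that case $R$ and $\tau$ have finite moments of order $d+1$, so $\IE[R^d\tau]<\infty$. For necessity in general, decrease $R$ to $\min(R,1)$. For bases of general shape, enlarge $B$ to the cube of radius $\max(1,\diam B)$.

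(ii) Here $b_k\asymp v_k\asymp r_k^{1-\alpha}$ for large $k$. So the blocks have bounded size, and $\Sigma\asymp\sum_k r_k^{-\alpha}Q_k$ with $n_k\asymp r_k^{d+\alpha}$. By \eqref{quant}, this is comparable to the stated integral. By \eqref{mixed}, $\IE[R^d\tau]$ is at most a constant times the same integral.

(iii) Here $b_k\asymp k^{-\rho}$ and $a_k\asymp v_k^{d/(d+1)}k^{-\sigma/(d+1)}$. Moreover $v_k$ has order $1$, $(\log k)^{(d+1)/2}$ or $k^{(d+1)/2-\rho}$, according as $\rho$ is greater than, equal to or less than $(d+1)/2$.

If $\rho>(d+2)/2$, part (i) gives the condition $\sigma>(d+2)/2$. Otherwise $e_k\ge c/k$. The block containing $k$ then has length of order $1/e_k$, and $a$ and $e$ vary by bounded factors on it. So $\Sigma$ is finite exactly when
\[
\sum_ka_ke_k^{1/q'}\asymp\sum_kv_k^{d/(d+2)}\,k^{-\frac{\sigma}{d+1}-\frac{d\rho}{(d+1)(d+2)}}
\]
is finite. This gives the second threshold for $(d+1)/2\le\rho\le(d+2)/2$, and the third for $\rho<(d+1)/2$. In each of the three ranges, the threshold found is the largest of the three. Finally, \eqref{mixed} gives $\IE[R^d\tau]<\infty$ when $\sigma+d\rho>d+1$, and this follows from the third inequality.
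\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
If $d/\mu+1/\nu>1$, choose $R$ with $\IE R^\mu<\infty=\IE R^{d+\mu/\nu}$, and let $\tau=R^{\mu/\nu}$. Then $g\ge\IE[R^d\tau]=\infty$. If $\nu\le d+1$, take $R=1$ and $\IP(\tau>x)\sim x^{-d-1}(\log x)^{-(d+2)/2}$. Then $\IE\tau^{d+1}<\infty$, but $\cI(\tau)=\infty$.

Conversely, let $d/\mu+1/\nu\le1$ and $\nu>d+1$. Put $\alpha=d/(\nu-1)\in(0,1)$. After decreasing $\mu$, we may assume $\mu=d+\alpha=\alpha\nu$. Fix $0<\epsilon<\min(\alpha,1-\alpha)$, and put
\[
c_k=\sum_{l\ge0}3^{-\epsilon|k-l|}\,r_l^\mu\,\IP(R\ge r_l).
\]
Then $\sum_k c_k<\infty$ and $3^{-\epsilon}\le c_{k+1}/c_k\le3^\epsilon$. Let $R'$ take values in $\{r_k\}$, with $\IP(R'>r_k)=\min(1,c_kr_k^{-\mu})$. It dominates $R$ stochastically, so we may replace $R$ by $R'$. Since $\IE R'^{\,\mu}<\infty$, H\"older's inequality gives $\IE[R'^{\,d}\tau]<\infty$.

For $R'$ and large $k$ we have $b_k\asymp v_k\asymp c_kr_k^{1-\alpha}$. Hence $t_k\asymp r_k^\alpha/c_k$ and $n_k\asymp r_k^\mu/c_k$, and (H) holds. Using $x\le1+x^\nu$, we get
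\[
a_k\le Cc_k\,Q_kr_k^{-\alpha}\le Cc_k+CQ_k^\nu/n_k .
\]
By Lemma \ref{scales}(c), $\sum_k Q_k^\nu/n_k\le C\IE\tau^\nu$. So $\Sigma\le\sum_k a_k<\infty$, and Theorem \ref{main} applies.
\end{proof}

\section{Irregular radii and proof of Theorem \ref{counter}}

The example has long runs of scales on which $t_k$ does not grow. On such a run, a wide job offers so many positions that a narrower job can be found inside it very quickly, and this can be iterated.

For $j\ge5$, let $D_j=[2^j,2^j+j^2)\cap\IZ$, and let $s(k)$ be the number of points of $\bigcup_j D_j$ in $[0,k]$. On $D_j$ the number $3^{k-s(k)}$ has a constant value $T_j$. Put $h_j=T_j/j^4$, which increases with $j$. For $k\in D_j$, let $(R,\tau)=(r_k,h_j)$ with probability
\[
p_k=3^{s(k)}r_k^{-d-1}=\frac1{r_k^dT_j}.
\]
Put the remaining mass at $(0,0)$.

\noindent{\bf The criterion is satisfied.}
Since $s(k)=O(\log^3k)$, we have $\IE R^\mu<\infty$ for all $\mu<d+1$. Also $\IE[R^d\tau]=\sum_j j^2h_j/T_j<\infty$. Next, $v_k\asymp3^{s(k)}$ and $t_k\asymp3^{k-s(k)}$. Moreover $n_l\ge c3^{d(l-k)}n_k$ for $l\ge k$, and $p_k\asymp1/n_k$ on $\bigcup_j D_j$. Therefore $\IP(\tau>h_j)\le C/n_{2^{j+1}}$. So there is a constant $k_*$ such that $Q_k\le h_j$ whenever $k\le2^{j+1}-k_*$. It follows that
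\[
\Sigma\le\sum_ka_k\le C+\sum_jh_j\sum_{2^j-k_*<k\le2^{j+1}-k_*}\frac1{t_k}\le C+C\sum_j\frac{j^2h_j}{T_j}<\infty .
\]

\noindent{\bf The system is unstable.}
Fix $j$. Put $m=\lfloor j/2\rfloor$ and $k_i=\max D_j-ij$ for $0\le i\le m$, so that $k_i\in D_j$. A \emph{slot} of generation $i$ is a cube of radius $r_{k_i}$ together with a time window of length at least $3^{-i}T_j$.

With probability at least $1/2$, a job of class $k_0$ covering the origin arrives by time $T_j$. Its base and the window $(T_j,2T_j)$ form a slot of generation $0$. In a slot of generation $i<m$, look for a job of class $k_{i+1}$ whose base lies in the cube and which arrives in the middle third of the window. The mean number of these is at least
\[
r_{k_i}^d\,p_{k_{i+1}}\,3^{-i-1}T_j=3^{dj-i-1}\ge3^{j/2}.
\]
So one exists with probability at least $3/4$. Its base, together with the parts of the window before and after its arrival, gives two slots of generation $i+1$. Hence the mean number of jobs found is at least $c(3/2)^m$.

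List these jobs in order of time. Of any two consecutive jobs, one descends from the other, so their bases are nested. Therefore a single path from the origin meets them all. Each has height $h_j$, and so
\[
g\ge\frac{\IE\Lambda(2T_j)}{2T_j}\ge\frac{c\,(3/2)^{\lfloor j/2\rfloor}}{j^4}\longrightarrow\infty .
\]
By Lemma \ref{growth}, the system is unstable for every $\lambda>0$. \qed

\end{document}
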